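# A Greedy Proof of the Reduction from CTL\* Synthesis to LTL Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloem, Schewe, and Khalimov translate a CTL\* formula into an LTL formula with additional outputs, such that one is realisable if, and only if, the other is. We give a short proof of this theorem, for the same encoding and the same number of witness IDs. The system keeps witnesses of existential subformulas in registers, and loads a new witness only when no stored one will do. One cut-and-paste argument shows that it never runs out of registers. The proof uses no tree automata, games, or memoryless strategies, and it produces a finite system directly.

## 1 Introduction

Reactive synthesis goes back to Church [3]. It is 2EXPTIME-complete both for LTL [11, 12] and for the branching logic CTL\* [9]. Only the latter can demand that some behaviour be *possible*, as in $\mathsf{AG\,EF}\,reset$.

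Bloem, Schewe, and Khalimov [1] showed that an LTL synthesiser can nevertheless handle all of CTL\*. Their reduction is the main result of Chapter 4 of Khalimov's thesis [8]. It is the theorem we reprove here; the other chapters of the thesis contain independent results, which we do not treat.

In the reduction, a system that claims $\mathsf E\varphi$ outputs an ID $j$. From then on it outputs directions $d_j$, and an environment that follows them must obtain a path satisfying $\varphi$. The difficulty is to bound the number of IDs. New claims may arise at every step, and each ID stays reserved for as long as the environment follows it.

The proof in [1, 8] starts from an alternating hesitant tree automaton and a memoryless strategy of its verifier. It writes the strategy into the computation tree, groups the resulting paths by their tails, numbers the groups, and erases the strategy again. The outcome is a tree, and a finite system then comes from the regular-model property of LTL. Memorylessness is what makes the witnesses of different claims fit together.

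Our observation is that the witnesses need not be made to fit together. We pick one lasso for each system state, arbitrarily and independently, and put it into a register only if no register holds a witness already. The automaton for $\varphi$ is used afterwards, to count. If the runs on two stored words were ever in the same state, the older word would have made the younger one unnecessary. So there are at most as many stored words as automaton states.

The encoding, the easy direction of the theorem, and the complexity analysis are due to [1, 8]. So is the idea that two witnesses meeting in one automaton state can share their future. Our contribution is the greedy proof of the hard direction (Lemma 1). Giving priority to the older of two runs is a familiar device, for instance from Safra's construction [13], and our count is a variant of the fooling-set argument [6]. Designated witness paths go back to Emerson and Sistla [4], who study satisfiability, where a new witness can be given a new branch. Carelli and Grumberg [2] reduce CTL\* synthesis to a different target, existential Horn clauses. We are not aware of another proof of the reduction to LTL.

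Section 2 fixes the definitions. Section 3 contains the encoding and the proof, followed by complexity and tightness. Section 4 concludes.

## 2 Definitions

Fix disjoint finite sets $I$ of inputs and $O$ of outputs. The elements of $D=2^I$ are *directions*, and $[k]=\{1,\dots,k\}$.

### 2.1 Moore Systems

A *system* $M=(I,O,T,t_0,\tau,out)$ has a finite state set $T$, an initial state $t_0$, transitions $\tau:T\times D\to T$, and outputs $out:T\to 2^O$. A state $t$ and an input word $w=e_1e_2\ldots\in D^\omega$ determine the states $t_1=t$, $t_{i+1}=\tau(t_i,e_i)$, and the *computation*
$$comp(t,w)=(out(t_1)\cup e_1)\,(out(t_2)\cup e_2)\ldots$$

### 2.2 Logics

As in [8], CTL\* formulas are in positive normal form. With $o\in O$ and $i\in I$, state formulas $\Phi$ and path formulas $\varphi$ are given by
$$\begin{aligned}
\Phi&::=\mathsf{true}\mid\mathsf{false}\mid o\mid\neg o\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\mathsf A\varphi\mid\mathsf E\varphi,\\
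\varphi&::=\Phi\mid i\mid\neg i\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf R\,\varphi .
\end{aligned}$$

A path in the computation tree of $M$ is described by a state $t$ and an input word $w$. We therefore write $t\models\Phi$ and $(t,w)\models\varphi$. On $(t,w)$, a state formula is evaluated in $t$, an input is evaluated in the first letter of $w$, and the temporal operators have their usual meaning. We have $t\models\mathsf E\varphi$ iff $(t,w)\models\varphi$ for some $w$, and $t\models\mathsf A\varphi$ iff this holds for all $w$.

The system $M$ satisfies a state formula if $t_0$ does. It satisfies an LTL formula if every $comp(t_0,w)$ does. A formula is *realisable* if some system satisfies it.

**Labellings.** Fix a state formula $\Phi$. Let $\mathcal F$ be the set of its subformulas of the form $\mathsf A\varphi$ or $\mathsf E\varphi$, and let $P=\{p_f\mid f\in\mathcal F\}$ be fresh propositions. For a subformula $\psi$, the LTL formula $\widetilde\psi$ is obtained by replacing every maximal quantified subformula $f$ of $\psi$ by $p_f$.

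Suppose the states of $M$ also carry outputs from $P$. The operators $\wedge,\vee,\mathsf X,\mathsf U,\mathsf R$ are monotone, so induction on $\psi$ gives two facts.

- **(L1)** If each $p_f$ labels exactly the states satisfying $f$, then $comp(t,w)\models\widetilde\psi$ iff $(t,w)\models\psi$.
- **(L2)** If each $p_f$ occurring in $\widetilde\psi$ labels only states satisfying $f$, then $comp(t,w)\models\widetilde\psi$ implies $(t,w)\models\psi$.

### 2.3 Word Automata

A *nondeterministic Büchi word automaton* (NBW) accepts an infinite word if it has a run on it that starts in an initial state and visits accepting states infinitely often. Its transition relation may be partial. Every LTL formula of length $n$ can be translated into an NBW with $2^{O(n)}$ states that accepts exactly its models [14].

## 3 From CTL\* to LTL

### 3.1 The Encoding

We recall the formula of [1, 8]. For every $f=\mathsf E\varphi$ in $\mathcal F$, fix an NBW $\mathcal A_f$ for $\widetilde\varphi$ over the alphabet $2^{I\cup O\cup P}$, and let $m_f$ be its number of states. Let $k=\sum_f m_f$; any larger $k$ works too. The new outputs are:

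- a Boolean $p_f$ for every universal $f\in\mathcal F$;
- an ID $v_f\in\{0,\dots,k\}$ for every existential $f\in\mathcal F$;
- directions $d_1,\dots,d_k\in D$.

IDs are coded in binary, with surplus bit patterns read as $0$. For existential $f$, the proposition $p_f$ abbreviates $v_f\neq0$. Inside a formula, $d_j$ means that the current input equals the current value of the output $d_j$. Then
$$\Phi_{\rm LTL}\;=\;\widetilde\Phi\;\wedge\bigwedge_{f=\mathsf A\varphi}\mathsf G\big[p_f\to\widetilde\varphi\big]\;\wedge\bigwedge_{f=\mathsf E\varphi}\ \bigwedge_{j\in[k]}\mathsf G\big[v_f=j\to(\mathsf G\,d_j\to\widetilde\varphi)\big].$$

### 3.2 Storing Witnesses

Let $M$ be a system and $\mathcal A$ an NBW that reads its computations. Call $w\in D^\omega$ a *witness at $t$* if $\mathcal A$ accepts $comp(t,w)$.

**Lemma 1.** *Let $\mathcal A$ have $m$ states. There is a finite system, the* guide*, with inputs $I$ and outputs $v\in\{0,\dots,m\}$ and $d_1,\dots,d_m\in D$, that has the following property. Let $M$ and the guide read the same word $e_1e_2\ldots$, and let $t_i$ be the state of $M$ just before it reads $e_i$. Then at every moment $i$:*

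1. *$v\neq0$ iff there is a witness at $t_i$;*
2. *if $v=j\neq0$, and the input equals $d_j$ at every moment from $i$ on, then $e_ie_{i+1}\ldots$ is a witness at $t_i$.*

*Proof.* For every state $t$ that has a witness, fix an ultimately periodic witness $w_t$. One exists, because along an accepting run some pair of a system state and an accepting automaton state occurs twice, and the inputs between the two occurrences can be repeated forever.

**The construction.** The guide tracks the state $t$ of $M$. It has registers $1,2,3,\dots$, each of which is empty or holds a word from $D^\omega$. Initially all are empty. At every moment it does the following.

- *Load.* If there is a witness at $t$ but no register holds one, write $w_t$ into the first empty register.
- *Output.* Let $v$ be the first register that holds a witness at $t$, or $0$ if there is none. Let $d_j$ be the first letter in register $j$, or $\emptyset$ if that register is empty.
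- *Shift.* Read the input $e$ and update $t$. Delete the first letter of every stored word that begins with $e$, and empty all other registers.

Item 1 holds by the load rule. For item 2, as long as the inputs equal $d_j$, register $j$ is neither emptied nor overwritten. So the inputs spell the witness that it held at moment $i$.

**At most $m$ registers are ever occupied at once.** When a word is loaded, fix an accepting run of $\mathcal A$ on the corresponding computation. Advance this run by one step at every shift that the word survives. We claim that at any moment the runs of the occupied registers are in pairwise different states.

Suppose that two of them are in the same state $q$ at moment $c$. At most one word is loaded per moment, so they were loaded at moments $a<b\le c$. Let $x=e_b\ldots e_{c-1}$, and let $y$ be the content of the older register at moment $c$. At moment $b$ that register held $xy$.

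The younger run leads from an initial state to $q$ while $M$ reads $x$ from $t_b$. The older run continues from $q$ on $comp(t_c,y)$ and visits accepting states infinitely often. Joined at $q$, they form an accepting run on $comp(t_b,xy)$. So the older register held a witness at $t_b$ at moment $b$, and nothing was loaded at that moment. This contradiction proves the claim.

Since a load takes the first empty register, only registers $1,\dots,m$ are ever used. They hold suffixes of the finitely many ultimately periodic words $w_t$, and there are finitely many such suffixes. The guide is therefore a finite Moore system, whose states are the reachable configurations after the load step. ∎

**Example 2.** Let $I=\{r\}$ and $m\ge2$, and write $r,\bar r$ for the two directions. The formula
$$\varphi_m=r\wedge\mathsf Xr\wedge\dots\wedge\mathsf X^{m-2}r\wedge\mathsf X^{m-1}\mathsf G\neg r$$
has an NBW with $m$ states, and its only witness at any state is $r^{m-1}\bar r^{\,\omega}$. If the environment keeps sending $r$, the guide loads a word at every moment. At moment $m$ its registers hold
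$$\bar r^{\,\omega},\quad r\bar r^{\,\omega},\quad\dots,\quad r^{m-1}\bar r^{\,\omega}.$$
The next $r$ empties register 1, just in time for the next load.

### 3.3 Correctness

**Theorem 3** ([1, 8]). *$\Phi$ is realisable iff $\Phi_{\rm LTL}$ is realisable. Moreover, the computation trees of the systems satisfying $\Phi$ are exactly those of the systems satisfying $\Phi_{\rm LTL}$, with the new outputs hidden.*

*Proof.* **Direction ⇒.** Let $M\models\Phi$. Label each state $t$ with those $p_f$ for which $t\models f$. For every $f=\mathsf E\varphi$, apply Lemma 1 to the labelled system and $\mathcal A_f$. By (L1), the witnesses at $t$ are the words $w$ with $(t,w)\models\varphi$.

Rename the IDs so that different guides use disjoint subsets of $[k]$, and set any unused $d_j$ to $\emptyset$. Run $M$ and all the guides in parallel, with $v_f$ the output $v$ of the guide for $f$. This is a finite system, and its original outputs are those of $M$.

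By item 1, $v_f\neq0$ holds exactly when the current state of $M$ is labelled $p_f$, so the abbreviation agrees with the labelling. Now $\widetilde\Phi$ and the universal conjuncts hold by (L1). The existential conjuncts hold by item 2; they are vacuous when $j$ is not an ID of the guide for $f$.

**Direction ⇐.** Let $M\models\Phi_{\rm LTL}$, and discard its unreachable states. Every $comp(t,w)$ is then a suffix of a computation from $t_0$, so it satisfies all the bracketed implications in $\Phi_{\rm LTL}$. We show, by induction on $f$, that $t\models f$ whenever $p_f$ holds in $t$.

If $f=\mathsf A\varphi$, then $comp(t,w)\models\widetilde\varphi$ for every $w$. If $f=\mathsf E\varphi$ and $v_f=j\ne0$ in $t$, build $w$ by starting in $t$ and always giving the current value of $d_j$ as the input. This is possible because outputs depend on the state only. Then $comp(t,w)$ satisfies $\mathsf G\,d_j$, and hence $\widetilde\varphi$.

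In both cases the induction hypothesis and (L2) give $(t,w)\models\varphi$, so $t\models f$. Finally, $\widetilde\Phi$ holds in $t_0$, and (L2) gives $t_0\models\Phi$. This remains true when the new outputs are hidden, since $\Phi$ does not mention them. ∎

**Remark 4 (Trees).** In [1], realisability is defined by arbitrary computation trees. The same proof covers that definition: view a tree as a system with infinitely many states, and let $w_t$ be any witness.

**Remark 5 (Other acceptance conditions).** The count in Lemma 1 needs only that acceptance of a run does not depend on a finite prefix. So $m_f$ may be the size of any nondeterministic generalised Büchi, Rabin, Streett, parity, or Muller automaton for $\widetilde\varphi$, with acceptance on states or on transitions. Ultimately periodic witnesses still exist, because the language also has an NBW. For instance, one ID suffices for $\mathsf E(\mathsf{GF}g_1\wedge\dots\wedge\mathsf{GF}g_n)$. Several of these conditions do not admit memoryless strategies.

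### 3.4 Complexity

For completeness, we recall from [1, 8] why the reduction stays within the optimal complexity class.

**Theorem 6** ([1, 8]). *The reduction solves CTL\* synthesis in doubly exponential time, which matches the 2EXPTIME lower bound.*

*Proof.* Let $n=|\Phi|+|I|+|O|$, and take the automata $\mathcal A_f$ from [14], so that $k=2^{O(n)}$. Then $\Phi_{\rm LTL}$ has $2^{O(n)}$ conjuncts. Each has length $O(n)$ if the tests $v_f=j$, $v_f\neq0$, and $d_j$ count as atoms. The disjoint union of NBWs for the negated conjuncts is an NBW for $\neg\Phi_{\rm LTL}$. It has $N=2^{O(n)}$ states and $2^{2^{O(n)}}$ letters.

An NBW with $N$ states can be determinised into a parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities [10]. Complement this automaton, and split each transition into a choice of outputs followed by a choice of inputs. The result is the synthesis game for $\Phi_{\rm LTL}$, a parity game of size $S=2^{2^{O(n)}}$ with $c=2^{O(n)}$ priorities. Its winner and a positional winning strategy can be computed in time $S^{O(c)}=2^{2^{O(n)}}$ [7]. By Theorem 3, this solves the problem for $\Phi$.

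The lower bound holds already for formulas $\mathsf A\varphi$ with $\varphi$ in LTL [12]. ∎

### 3.5 Tightness

The number of IDs cannot be lowered in general.

**Proposition 7.** *For every $m\ge2$, the formula $\Phi=\mathsf{AG\,E}\varphi_m$, with $\varphi_m$ from Example 2, is realisable and has $\sum_f m_f=m$. Its encoding with fewer than $m$ IDs is unrealisable.*

*Proof.* Every system satisfies $\Phi$. Take a system that satisfies the encoding. It outputs a non-zero ID in every reachable state. For $0\le i<m$, let $j_i$ be the ID it outputs after reading $r^i$, and let $t$ be its state after reading $r^{m-1}$.

Following $d_{j_i}$ after $r^i$ must produce the only witness, $r^{m-1}\bar r^{\,\omega}$. The first $m-1-i$ letters of this word lead to $t$. Hence following $d_{j_i}$ from $t$ produces $r^i\bar r^{\,\omega}$. These $m$ words are distinct, so the IDs $j_0,\dots,j_{m-1}$ are distinct. ∎

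## 4 Conclusion

The reduction from CTL\* synthesis to LTL synthesis follows from one rule: load a witness only when no stored word is one. The rule keeps the runs on the stored words in different automaton states, which gives the bound of [1, 8] on the number of IDs. It also turns any finite model of the CTL\* formula into a finite model of the LTL formula.

The argument relies on witnesses being single paths. It does not apply as it stands to ATL\*, where witnesses are strategies.
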